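\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\inc}{inc}

\title{The number of cliques forced by a small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\geq 2$ and $\eps>0$. We prove that for large $n$ and all $N\geq(1+\eps)n^{k-1}/\log^{k-2}n$, the least number of $k$-cliques in an $N$-vertex graph with independence number below $n$ is
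\[
\Theta\bigg(\binom Nk\Big(\frac{\log n}{n}\Big)^{\binom k2}\Big/\log n\bigg).
\]
The upper bound is new for every $k\geq5$ and answers a question of Post. The lower bound sharpens his theorem: it has an explicit leading constant, and its range begins asymptotically at the best known upper bound for the Ramsey number $r(k,n)$.
\end{abstract}

\section{Introduction}

How few copies of $K_k$ can a graph on $N$ vertices have if its independence number is less than $n$? This minimum, $f(N,k,n)$, was introduced by Erd\H{o}s \cite{Erdos}. For work on the case where $k$ and $n$ are both fixed, see \cite{Das,Nikiforov,PV}. We fix $k$ and let $n$ grow.

The function $f$ vanishes exactly when $N$ is below the Ramsey number $r(k,n)$. Writing
\[
R_0=R_0(k,n):=\frac{n^{k-1}}{\log^{k-2}n},
\]
we have, for fixed $k\geq3$,
\begin{equation}\label{eq:ramsey}
R_0/(\log n)^{o(1)}\leq r(k,n)\leq(1+o(1))R_0 .
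\end{equation}
Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved $r(k,n)=O(R_0)$, and the constant comes from Shearer \cite{Shearer} and Li, Rousseau and Zang \cite{LRZ}. Kim \cite{Kim} showed that $r(3,n)=\Theta(R_0)$. For larger $k$, the power of $n$ was found by Mattheus and Verstraete \cite{MV} ($k=4$) and Brada\v c \cite{Bradac} ($k\geq5$). The lower bound in \eqref{eq:ramsey} was then proved by OpenAI \cite{OAI5,OAI} for $k\geq5$, and deduced for $k=4$ by Chen \cite{Chen} and by Lin and Zhang \cite{LinZhang}.

Above the Ramsey threshold, the natural benchmark is the expected number of $k$-cliques in a random graph of density $\log n/n$, namely
\[
g(N,k,n):=\binom Nk\Big(\frac{\log n}{n}\Big)^{\binom k2}.
\]
Bohman and Mubayi \cite{BM} determined $f$ up to polylogarithmic factors for $N=\Omega(n^{k-1})$, and up to a constant for $k=3$. Post \cite{Post} narrowed the gap to a single factor of $\log n$, and closed it for $k=4$. Here we close it for every $k$.

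\subsection{Main Results}

Our starting point is the main theorem of \cite{Post}.

\begin{theorem}[Post]\label{thm:post}
For each $k\geq2$ there are $c_1,c_2>0$ such that $f(N,k,n)\geq c_2\,g(N,k,n)/\log n$ whenever $N\geq c_1R_0$.
\end{theorem}

Post left two issues open. First, his $c_1$ is exponential in $k$, whereas \eqref{eq:ramsey} suggests $1+o(1)$. Second, for $k\geq5$ he could match the bound only under the unproved assumption $r(k,n)=\Theta(R_0)$. His main open problem asks whether $f=\Theta(g/\log n)$ for $k\geq5$, at least when $N$ is large in terms of $n$. Inserting \eqref{eq:ramsey} into his conditional argument gives $f\leq g/(\log n)^{1-o(1)}$, which to our knowledge is the best upper bound previously available. We settle both issues.

\begin{theorem}\label{thm:main}
Fix $k\geq2$ and $\eps>0$. For all sufficiently large $n$ and all $N\geq(1+\eps)R_0$,
\[
f(N,k,n)=\Theta_{k,\eps}\bigg(\binom Nk\Big(\frac{\log n}{n}\Big)^{\binom k2}\Big/\log n\bigg).
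\]
\end{theorem}

In particular, the limiting density $\lim_{N\to\infty}f(N,k,n)/\binom Nk$ in Erd\H{o}s's problem has order $(\log n)^{\binom k2-1}n^{-\binom k2}$. Theorem~\ref{thm:main} is the combination of the next two statements, neither of which restricts $N$.

\begin{theorem}\label{thm:lower}
Fix $k\geq2$. As $n\to\infty$, uniformly in $N$,
\[
f(N,k,n)\geq\Big(1-\frac{R_0}{N}-o(1)\Big)\frac{g(N,k,n)}{\log n}.
\]
\end{theorem}

Thus in Theorem~\ref{thm:post} any $c_1>1$ and $c_2<1-1/c_1$ are admissible for large $n$. Taking $c_1<1$ would improve the upper bound in \eqref{eq:ramsey}.

\begin{theorem}\label{thm:upper}
For each $k\geq2$ there is $C$ such that $f(N,k,n)\leq C\,g(N,k,n)/\log n$ for all $N\geq1$ and $n\geq2$.
\end{theorem}

Theorem~\ref{thm:upper} is the principal result. We do not prove that $r(k,n)=\Theta(R_0)$. We instead build a graph of that order whose $k$-cliques are rare enough for it to stand in for an optimal Ramsey graph.

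\begin{theorem}\label{thm:graph}
Fix $k\geq3$. For all sufficiently large $n$ there is a graph $G$ on $R=\Theta(R_0)$ vertices with $\alpha(G)<n$ that has
\[
O\Big(R^{k-1}(\log n/n)^{\binom{k-1}2}\Big)
\]
cliques on at most $k$ vertices. Moreover, $G$ is the union of a $K_k$-free graph and vertex-disjoint cliques of size $(\log n)^{O(1)}$.
\end{theorem}

\subsection{Warm-up: ratios and blow-ups}\label{sec:warmup}

We first recall two tools from \cite{Post}, one for each direction.

\begin{definition}
Let $m_i=m_i(G)$ count the ordered $i$-cliques of $G$, with $m_0=1$, and put $x_i=m_{i+1}/m_i$ when $m_i>0$. For an ordered clique $\vec v$, let $G_{\vec v}$ be the graph induced on its common neighborhood, and let $s(\vec v)$ be the order of $G_{\vec v}$.
\end{definition}

Summing over the ordered $(i-1)$-cliques $\vec v$ gives $\sum_{\vec v}m_t(G_{\vec v})=m_{i-1+t}$ for every $t$. In particular $\sum_{\vec v}s(\vec v)=m_i$, and the average of $s(\vec v)$ is $x_{i-1}$.

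\begin{lemma}[\cite{Post}]\label{lem:turan}
If $\alpha(G)<n$, $i\geq1$ and $m_i>0$, then $x_i\geq x_{i-1}/n-1$.
\end{lemma}
\begin{proof}
Tur\'an's theorem gives $m_2(G_{\vec v})\geq s(\vec v)^2/n-s(\vec v)$. Summing and using convexity, we get $m_{i+1}\geq m_i^2/(nm_{i-1})-m_i$.
\end{proof}

\begin{lemma}[\cite{Post}]\label{lem:blowup}
Suppose $G$ has $R$ vertices, $\alpha(G)<n$, and at most $xR^k$ cliques on at most $k$ vertices. Then $f(N,k,n)\leq k^kx\binom Nk$ for every $N$.
\end{lemma}
\begin{proof}
Map $[N]$ to $V(G)$ uniformly at random, and join two elements when their images are equal or adjacent. The resulting graph has independence number less than $n$. A given $k$-set is a clique only if its image is one, which has probability at most $k^kx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, given Theorem~\ref{thm:graph}]
By enlarging $C$ we may assume that $n$ is large. For $k=2$, apply Lemma~\ref{lem:blowup} to the empty graph on $n-1$ vertices. For $k\geq3$, apply it to the graph of Theorem~\ref{thm:graph}. With $\delta=\log n/n$ we have $R=\Theta(n\delta^{-(k-2)})$, so we may take
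\[
x=O\big(\delta^{\binom{k-1}2}/R\big)=O\big(\delta^{\binom k2-1}/n\big)=O\big(\delta^{\binom k2}/\log n\big).\qedhere
\]
\end{proof}

Here is an informal outline of the proof of Theorem~\ref{thm:graph}. Start with a $K_k$-free graph $H$ on $\Theta(nq^{k-2})$ vertices with edge density about $1/q$. Replace each vertex by a clique of size $\lambda\approx p^{-(k-2)}$, and keep each edge between these cliques with probability about $p\approx q\log n/n$. This scheme was used for $k=4$ in \cite{Post}, where its ideas are credited to ChatGPT. There $H$ is the graph of \cite{MV}, in which every $n$ vertices span $\Omega(n^2/q)$ edges, so a union bound rules out independent $n$-sets.

For general $k$ we take $H$ to be Brada\v c's ordered flag graph, for which we have no such density guarantee. Two new ingredients replace it. The first is a trade-off: an $n$-set spanning only about $n^2/(qL)$ edges lies mostly in one of a few containers of size $nq^{O(1/L)}$. Sparser sets are more likely to become independent, but there are fewer of them, and the two effects balance. This balance leaves nothing to pay for the $\lambda^n$ ways to lift a set to the blow-up. The second ingredient is therefore to keep an edge with higher probability when its ends are close in the ordering. This changes the clique counts by only a constant factor, but it gains a power of $L$ in the trade-off, which suffices when $\lambda$ is polylogarithmic.

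\section{Proofs of the main results}

Logarithms are natural unless a base is shown, $n$ is sufficiently large, and implicit constants may depend on $k$ and, where it appears, on $\eps$. We use the following Chernoff bounds for a sum $X$ of independent indicators: if $\Ex X\leq x$ then $\PP[X\geq2x]\leq e^{-x/3}$, and if $\Ex X\geq x$ then $\PP[X\leq x/2]\leq e^{-x/8}$.

\subsection{Lower bounds}

We follow the ratio argument of \cite{Post}, but replace its appeal to \cite{AKS} by an estimate with leading constant close to $1$. Bounds with this constant are known when every neighborhood is sparse \cite{HP,LRZ}. We only control the total number of triangles, so we include a proof. It uses the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}.

\begin{lemma}\label{lem:sharp}
Fix $0<\eps<1/10$. If $G$ has $s\geq n^{2-\eps}$ vertices and $\alpha(G)<n$, then
\[
m_2\geq(1-6\eps)\frac{\log n}{n}s^2\qquad\text{or}\qquad m_3\geq n^{-3+\eps}s^3 .
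\]
\end{lemma}
\begin{proof}
Suppose that both inequalities fail. We first pass to a subgraph with controlled degrees. Put $\phi(U)=m_2(G[U])+|U|$. Then $\phi(U)\geq|U|^2/n$ by Tur\'an's theorem, and $\phi(V(G))\leq(1-5\eps)s^2\log n/n$. Choose a nonempty $U$ minimizing $\phi(U)/|U|^{2+\eps}$, and let $u=|U|$. Comparison with $V(G)$ gives
\[
u\geq s(\log n)^{-1/\eps}\qquad\text{and}\qquad\phi(U)\leq(1-5\eps)u^2\log n/n .
\]
If a vertex has degree $d$ in $G[U]$, comparison with the set obtained by deleting it gives $\phi(U)-2d-1\geq(1-(2+\eps)/u)\phi(U)$. Hence
\[
d\leq(1+\eps/2)\phi(U)/u\leq\Delta:=(1-9\eps/2)\,u\log n/n .
\]
At most $sn^{-\eps}=o(u)$ vertices lie in more than $s^2n^{-3+2\eps}$ triangles. Delete them from $G[U]$ to obtain $G'$. Call an edge of $G'$ \emph{heavy} if it lies in more than $a:=sn^{-2+4\eps}\geq1$ triangles. Each vertex of $G'$ is on at most $2sn^{-1-2\eps}$ heavy edges.

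Let $\mu=1/(a\log n)$. Draw an independent set $I$ of $G'$ with probability proportional to $\mu^{|I|}$; this is the hard-core model. In this model on any graph, a vertex of degree $d$ belongs to $I$ with probability at least $\mu(1+\mu)^{-d-1}$. Let $v$ be a uniformly random vertex of $G'$, chosen independently of $I$, and let $\rho=\PP[v\in I]$. Since $|I|<n$,
\begin{equation}\label{eq:occ}
\rho\leq(1+o(1))n/u\leq n^{1+o(1)}/s .
\end{equation}
Let $L$ be the set of neighbors of $v$ along edges that are not heavy, and let $I_0=I\setminus(L\cup\{v\})$. Let $Y$ be the set of vertices of $L$ with no neighbor in $I_0$, and let $\cE$ be the event that $v$ has no neighbor in $I_0$. Double counting the heavy edges that meet $I$ gives $\PP[\cE]\geq1-2sn^{-1-2\eps}\rho=1-o(1)$.

Given $v$ and $I_0$, the set $I\setminus I_0$ follows the hard-core model on $G'[Y\cup\{v\}]$ if $\cE$ holds, and on $G'[Y]$ otherwise. Vertices of $Y$ have degree at most $a+1$ in this graph, so each lies in $I$ with conditional probability at least $(1-o(1))\mu$. The expected number of neighbors of $v$ in $I$ is at most $\Delta\rho$. Therefore
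\[
\mu\,\Ex|Y|\leq(1+o(1))\Delta\rho\leq(1-9\eps/2+o(1))\log n .
\]
On $\cE$, the conditional probability that $v\in I$ is at least $\frac\mu2e^{-\mu|Y|}$. By Jensen's inequality,
\[
\rho\geq\frac\mu2\,\PP[\cE]\exp\Big(-\frac{\mu\,\Ex|Y|}{\PP[\cE]}\Big)\geq\mu n^{-1+9\eps/2-o(1)}=n^{1+\eps/2-o(1)}/s,
\]
which contradicts \eqref{eq:occ}.
\end{proof}

Averaging over common neighborhoods turns this into a statement about ratios.

\begin{lemma}\label{lem:ratio}
Fix $0<\eps<1/10$ and put $\gamma=(1-10\eps)\log n/n$. If $\alpha(G)<n$ and $x_{i-1}\geq n^{2-\eps/2}$, then
\[
x_i\geq\gamma x_{i-1}\qquad\text{or}\qquad x_ix_{i+1}\geq\eps^3n^{-3+\eps}x_{i-1}^2 .
\]
\end{lemma}
\begin{proof}
Give each ordered $(i-1)$-clique $\vec v$ the mass $s(\vec v)$, so that the total mass is $m_i$. Those with $s(\vec v)<\eps x_{i-1}$ have mass at most $\eps m_i$ in total. For all the others, Lemma~\ref{lem:sharp} applies to $G_{\vec v}$. If its second alternative holds on mass at least $\eps m_i$, then convexity gives $m_{i+2}\geq n^{-3+\eps}(\eps m_i)^3/m_{i-1}^2$, which is the second conclusion. Otherwise its first alternative holds on mass at least $(1-2\eps)m_i$, and
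\[
m_{i+1}\geq(1-6\eps)(1-2\eps)^2\frac{\log n}{n}\cdot\frac{m_i^2}{m_{i-1}}\geq\gamma\frac{m_i^2}{m_{i-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $N>R_0$. Let $G$ have $N$ vertices and $\alpha(G)<n$, fix a small $\eps>0$, and let $\gamma$ be as above. Note that $x_0=N$ and $m_k=x_0x_1\cdots x_{k-1}$. It suffices to show that
\begin{equation}\label{eq:goal}
m_k\geq\Big(1-10k^2\eps-\frac{R_0}N\Big)N^k\frac{(\log n)^{\binom k2-1}}{n^{\binom k2}} .
\end{equation}

Suppose first that $x_i\geq\gamma x_{i-1}$ for all $1\leq i\leq k-2$. Then $x_i\geq N\gamma^i$ for $i\leq k-2$, and Lemma~\ref{lem:turan} gives
\[
x_{k-1}\geq\frac{N\gamma^{k-2}}{n}-1=\frac N{R_0}\Big((1-10\eps)^{k-2}-\frac{R_0}N\Big).
\]
Multiplying these bounds proves \eqref{eq:goal}.

Otherwise let $i\in[1,k-2]$ be least with $x_i<\gamma x_{i-1}$. For $j<i$ we have $x_j\geq N\gamma^j\geq Nn^{-j}$, and also $x_{i-1}\geq N\gamma^{k-3}=\Omega(n^2/\log n)$. Lemma~\ref{lem:turan} gives $x_i\geq Nn^{-i}/2$, and Lemma~\ref{lem:ratio} gives
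\[
x_{i+1}\geq\eps^3n^{-3+\eps}x_{i-1}/\gamma\geq Nn^{-(i+1)+\eps/2}.
\]
By induction, $x_j\geq2^{-(j-i-1)}Nn^{-j+\eps/2}$ for $i+1\leq j\leq k-1$. Indeed, for $j\leq k-2$ this bound exceeds $2n$, so Lemma~\ref{lem:turan} gives $x_{j+1}\geq x_j/(2n)$. Hence $m_k=\Omega(N^kn^{-\binom k2+\eps/2})$, which is stronger than \eqref{eq:goal}.
\end{proof}

\subsection{Upper bounds: the flag graph}

The rest of this section proves Theorem~\ref{thm:graph}. Fix $k\geq3$, choose a prime $q$ with $n/\log^6n\leq q\leq2n/\log^6n$, and set
\[
M=\Big\lfloor\frac{nq^{k-2}}{1000k}\Big\rfloor,\qquad\beta=\frac1{k^2}.
\]
A \emph{point} is a $1$-dimensional subspace of $\mathbb F_q^k$, and a \emph{hyperplane} is a $(k-1)$-dimensional subspace. A $d$-dimensional subspace contains at most $2q^{d-1}$ points and lies in at most $2q^{k-d-1}$ hyperplanes. A \emph{flag} is a pair $(a,b)$ consisting of a point $a$ and a hyperplane $b\supseteq a$. The set $\cF$ of flags satisfies $q^{2k-3}\leq|\cF|\leq4q^{2k-3}$.

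For a set $A$ of points and a set $B$ of hyperplanes, let $\inc(A,B)$ be the number of flags in $A\times B$. The Gram matrix of the point--hyperplane incidence matrix is $q^{k-2}$ times the identity plus a constant matrix. The expander mixing lemma therefore gives
\begin{equation}\label{eq:mixing}
\big|\inc(A,B)-\pi|A||B|\big|\leq\sqrt{q^{k-2}|A||B|},\qquad\text{where }\ \pi=\frac{q^{k-1}-1}{q^k-1}\in\Big[\frac1{2q},\frac1q\Big].
\end{equation}

Following Brada\v c \cite{Bradac}, we write $(a,b)\to(a',b')$ if $a\subseteq b'$ and $a'\not\subseteq b$. A sequence $F=(F_1,\dots,F_M)$ of flags defines a graph $H$ on $[M]$, in which $i<j$ are adjacent if $F_i\to F_j$. As in \cite{OAI}, we will eventually choose the $F_i$ independently and uniformly. The first assertion below is from \cite{Bradac}.

\begin{lemma}\label{lem:cliques}
The graph $H$ is $K_k$-free. If $F$ is uniformly random and $s\leq k-1$, then any given $s$ vertices form a clique with probability $O(q^{-\binom s2})$.
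\end{lemma}
\begin{proof}
Let $(a_1,b_1),\dots,(a_s,b_s)$ be the flags of a clique, in order. Then $b_t$ contains $a_1,\dots,a_t$, and for $t<s$ it does not contain $a_{t+1}$. So $a_1,\dots,a_s$ are linearly independent and lie in $b_s$, whence $s\leq k-1$. There are at most $2q^{k-1}$ choices for each $a_t$, and then at most $2q^{k-t-1}$ choices for $b_t$. The probability is thus at most $\prod_{t=1}^s4q^{2k-2-t}/q^{2k-3}=4^sq^{-\binom s2}$.
\end{proof}

For a set $E$ of flags and a hyperplane $b$, let $U(E,b)$ be the span of the points $a$ with $(a,b)\in E$. For $1\leq d\leq k-1$, put
\[
Z_d(E)=\{b:\dim U(E,b)\geq d\}.
\]
The next lemma adapts the marking argument that Brada\v c uses to count independent sets, which in turn builds on Alon and R\"odl \cite{AR}.

\begin{lemma}\label{lem:marking}
Suppose that $Z=Z_d(E)$ is nonempty. There are a set $P=P_d(E)$ of points and a set $Q=Q_d(E)$ of hyperplanes such that
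\[
|P||Z|\leq16q^k,\qquad|Q|\leq16q^{k-d},
\]
and the following holds. For any $m$ flags $u_i=(a_i,b_i)$ with $a_i\notin P$ and $b_i\notin Q$, not necessarily distinct, some $v\in E$ satisfies $u_i\to v$ for at least $m/(8kq)$ indices $i$.
\end{lemma}
\begin{proof}
For each $b'\in Z$, select $d$ flags $(a',b')\in E$ whose points are linearly independent, and let $U_{b'}$ be the span of those points. Let $P$ consist of the points lying in at most $|Z|/(4q)$ members of $Z$. By \eqref{eq:mixing}, $|P||Z|/(4q)\leq\sqrt{q^{k-2}|P||Z|}$, which is the first bound. Let $Q$ consist of the hyperplanes that contain $U_{b'}$ for at least $|Z|/(8q)$ members $b'$ of $Z$. Double counting gives $|Q|\leq8q\cdot2q^{k-d-1}$.

If $a\notin P$ and $b\notin Q$, then at least $|Z|/(8q)$ hyperplanes $b'\in Z$ satisfy $a\subseteq b'$ and $U_{b'}\not\subseteq b$. For each of them, one of the selected flags $(a',b')$ has $a'\not\subseteq b$, and so $(a,b)\to(a',b')$. Averaging over the $d|Z|$ selected flags finishes the proof.
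\end{proof}

We fix one choice of $P_d(E)$ and $Q_d(E)$ for each such pair $(E,d)$.

\subsection{Upper bounds: containers for sparse sets}

Give distinct $i,j\in[M]$ the weight
\[
w(i,j)=\Big(\frac M{|i-j|}\Big)^\beta\geq1,
\]
and for $S\subseteq[M]$ let $w(S)$ be the total weight of the edges of $H[S]$. A \emph{template} is a sequence $(X_1,\dots,X_M)$ of subsets of $\cF$. The following container lemma, in the tradition of Kleitman and Winston \cite{KW}, is the heart of the proof. The factor $D^\beta$ in its hypothesis is the gain from the weights.

\begin{lemma}\label{lem:container}
Let $D$ be a positive integer with $D^2\leq4\log n$, and let $1/\log n\leq\eta\leq1$. There is a family $\cT$ of $\exp(O(n/\log n))$ templates, independent of $F$, with these properties.
\begin{enumerate}
\item[(i)] Every set $X_i$ in every template has size at most $52k\,q^{k-1+1/D^2}$.
\item[(ii)] For every $F$ and every $S\subseteq[M]$ with $|S|\leq n$ and $w(S)\leq\eta^2D^{\beta-2}n^2/q$, some template satisfies $F_i\in X_i$ for all but at most $40k^4\eta n$ indices $i\in S$.
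\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
\Delta_1=\frac{\eta n}{qD},\qquad\Delta_2=\frac{\eta n}{qD^2},\qquad\sigma=\frac1{\log^2n},
\]
so that $\sigma\Delta_1\geq\sigma\Delta_2\geq\frac18\log^2n$. For $T\subseteq[M]$ and a flag $v$, let $\deg(T,v)$ be the number of $i\in T$ with $F_i\to v$. We will define one template from each set $T$ with $|T|\leq2\sigma n$ and each assignment of flags $(F_i)_{i\in T}$. This gives at most $(M|\cF|+1)^{2\sigma n}=\exp(O(n/\log n))$ templates.

\medskip\noindent\emph{Defining the template.}
Split $[M]$ into consecutive intervals $W_1,\dots,W_D$, called \emph{windows}, each of size at most $\lceil M/D\rceil$. Two positions in the same window have weight at least $D^\beta$. Let $W_{\leq h}$ be the union of the first $h$ windows, and for $i\in W_h$ let $J_i=\{j\in W_h:j<i\}$. Define
\begin{align*}
C_h&=\{v\in\cF:\deg(T\cap W_{\leq h},v)\leq2\sigma\Delta_1\}&&(0\leq h\leq D),\\
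E_i&=\{v\in C_{h-1}:\deg(T\cap J_i,v)\leq2\sigma\Delta_2\}&&(i\in W_h),\\
z_d(i)&=\max\{|Z_d(E_i)|,\,|Z_d(C_h)|\}&&(i\in W_h,\ 1\leq d\leq k-1).
\end{align*}
Each $z_d$ is nonincreasing on all of $[M]$. Within a window this holds because the sets $E_i$ decrease. Between windows it holds because $E_{i'}\subseteq C_h$ for $i'\in W_{h+1}$, and $C_{h+1}\subseteq C_h$.

A \emph{phase} is a maximal subinterval of a window on which all the quantities $\lfloor D^2\log_qz_d(i)\rfloor$ are constant; the value is $-\infty$ when $z_d(i)=0$. Since $z_d<q^k$, each of these quantities changes at most $kD^2$ times. So there are at most $D+(k-1)kD^2\leq k^2D^2$ phases.

Let $\Phi\subseteq W_h$ be a phase with last element $\ell$. For each $d$ with $z_d(\ell)>0$, put $E_{\Phi,d}=C_h$ if $z_d(\ell)=|Z_d(C_h)|$, and $E_{\Phi,d}=E_\ell$ otherwise. In both cases $|Z_d(E_{\Phi,d})|=z_d(\ell)$. For $i\in\Phi$, let $X_i$ consist of the flags $(a,b)\in E_i$ such that
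\[
a\in P_d(E_{\Phi,d})\quad\text{or}\quad b\in Q_d(E_{\Phi,d}),\qquad\text{where }d=\dim U(E_i,b).
\]
This is well defined: we have $1\leq d\leq k-1$ and $b\in Z_d(E_i)$, so $z_d(i)>0$ and hence $z_d(\ell)>0$.

\medskip\noindent\emph{Proof of (i).}
Let $y=q^{1/D^2}$. We count the flags of $X_i$ with a given value of $d$, writing $P=P_d(E_{\Phi,d})$ and $Q=Q_d(E_{\Phi,d})$. As $i$ and $\ell$ lie in one phase, $|Z_d(E_i)|\leq z_d(i)\leq y\,z_d(\ell)$. Thus $|P||Z_d(E_i)|\leq16yq^k$, and by \eqref{eq:mixing} at most $20yq^{k-1}$ of the flags have $a\in P$. For each $b\in Q$, the point $a$ must lie in the $d$-dimensional space $U(E_i,b)$. So at most $16q^{k-d}\cdot2q^{d-1}=32q^{k-1}$ of the flags have $b\in Q$. Summing over $d$ proves (i).

\medskip\noindent\emph{Proof of (ii).}
Given $F$ and $S$, we claim that there is $T\subseteq S$ with $|T|\leq2\sigma n$ such that for every interval $J\subseteq[M]$, every flag $v$ and each $\Delta\in\{\Delta_1,\Delta_2\}$,
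\begin{equation}\label{eq:sample}
\deg(S\cap J,v)\leq\Delta\ \Longrightarrow\ \deg(T\cap J,v)\leq2\sigma\Delta\ \Longrightarrow\ \deg(S\cap J,v)\leq4\Delta .
\end{equation}
To see this, keep each element of $S$ independently with probability $\sigma$. There are $n^{O(1)}$ requirements, and by the Chernoff bounds each fails with probability $\exp(-\Omega(\log^2n))$. Take the template defined by such a set $T$.

First consider $i\in S\cap W_h$ with $F_i\notin E_i$. By \eqref{eq:sample}, either $\deg(S\cap W_{\leq h-1},F_i)>\Delta_1$ or $\deg(S\cap J_i,F_i)>\Delta_2$. The edges of $H[S]$ with larger endpoint $i$ then have total weight at least $\min\{\Delta_1,D^\beta\Delta_2\}=D^\beta\Delta_2$. So the number of such $i$, over all windows, is at most $w(S)/(D^\beta\Delta_2)\leq\eta n$.

Now consider $i\in S$ with $F_i=(a,b)\in E_i\setminus X_i$. Let $\Phi\subseteq W_h$ be the phase of $i$, with last element $\ell$. For some $d$ we have $a\notin P_d(E_{\Phi,d})$ and $b\notin Q_d(E_{\Phi,d})$. There are two cases.
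\begin{itemize}
\item $E_{\Phi,d}=C_h$. Every $v\in C_h$ has $\deg(S\cap W_{\leq h},v)\leq4\Delta_1$ by \eqref{eq:sample}. By Lemma~\ref{lem:marking}, each pair $(h,d)$ accounts for at most $32kq\Delta_1$ such indices.
\item $E_{\Phi,d}=E_\ell$. Every $v\in E_\ell$ has $\deg(S\cap J_\ell,v)\leq4\Delta_2$ by \eqref{eq:sample}, and $\Phi\setminus\{\ell\}\subseteq J_\ell$. By Lemma~\ref{lem:marking}, each pair $(\Phi,d)$ accounts for at most $32kq\Delta_2+1$ such indices.
\end{itemize}
Altogether, the number of $i\in S$ with $F_i\notin X_i$ is at most
\[
\eta n+kD\cdot32kq\Delta_1+k^3D^2(32kq\Delta_2+1)=(1+32k^2+32k^4)\eta n+k^3D^2\leq40k^4\eta n.\qedhere
\]
\end{proof}

We now apply this lemma at successive scales. Let $j^*$ be the least integer with $4^{j^*}\geq\log n$. Fix a constant $\eta_0>0$ with $40k^4\eta_0\sum_{j\geq0}2^{-j\beta/4}\leq1/2$, and for $0\leq j\leq j^*$ put
\[
\theta_j=\eta_0^2\,4^{-j}\,2^{j\beta/2}\,\frac{n^2}q .
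\]

\begin{lemma}\label{lem:scales}
Let $F$ be uniformly random. With probability $1-o(1)$ there are families $\cY_0,\dots,\cY_{j^*}$ of subsets of $[M]$ with these properties.
\begin{enumerate}
\item[(i)] Each $\cY_j$ has at most $e^n$ members, all of size at most $nq^{4k/4^j}$.
\item[(ii)] For every $n$-set $S\subseteq[M]$ there are $j\leq j^*$, $Y\in\cY_j$ and $S'\subseteq S\cap Y$ with $w(S')>\theta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cY_0=\{[M]\}$. For $0\leq j\leq j^*$, apply Lemma~\ref{lem:container} with $D=2^j$ and $\eta=\eta_j:=\eta_02^{-j\beta/4}$. Its weight threshold is then exactly $\theta_j$. Let $\cY_{j+1}$ consist of the sets $\{i:F_i\in X_i\}$ given by the resulting templates. For a fixed template, the size of this set is a sum of independent indicators with mean at most
\[
M\cdot52k\,q^{k-1+4^{-j}}/q^{2k-3}\leq nq^{4^{-j}}/12 .
\]
It exceeds $nq^{4^{-j}}/6$ with probability at most $e^{-n/36}$. There are $e^{o(n)}$ templates in total, so with probability $1-o(1)$ this happens for none of them. Then (i) holds, and every member of $\cY_{j^*+1}$ has size at most $nq^{1/\log n}/6<n/2$.

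Suppose that (ii) fails for $S$, and let $S_0=S$. If $j\leq j^*$ and $S_j\subseteq S$ lies in a member of $\cY_j$, then $w(S_j)\leq\theta_j$. By Lemma~\ref{lem:container}, deleting at most $40k^4\eta_jn$ elements from $S_j$ leaves a set $S_{j+1}$ that lies in a member of $\cY_{j+1}$. By the choice of $\eta_0$, we reach a set $S_{j^*+1}$ of size at least $n/2$ inside a member of $\cY_{j^*+1}$. This is a contradiction.
\end{proof}

\subsection{Upper bounds: the construction}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Set
\[
p=\frac{8k}{\eta_0^2}\cdot\frac{q\log n}{n}=\Theta(\log^{-5}n),\qquad\lambda=\lceil p^{-(k-2)}\rceil .
\]
Choose $F$ uniformly at random, and define $G$ on $[M]\times[\lambda]$ as follows. Each \emph{cluster} $\{i\}\times[\lambda]$ is a clique. For each edge $ij$ of $H$, every pair between clusters $i$ and $j$ is joined independently with probability $\min\{1,p\,w(i,j)\}$. There are no other edges. The order of $G$ is
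\[
R=M\lambda=\Theta\big(n(q/p)^{k-2}\big)=\Theta(R_0).
\]
By Lemma~\ref{lem:cliques}, the edges between clusters form a $K_k$-free graph. This gives the last assertion of the theorem.

\medskip\noindent\emph{Independent sets.}
Condition on an $F$ satisfying Lemma~\ref{lem:scales}. An independent $n$-set of $G$ meets $n$ distinct clusters. So for some $j\leq j^*$ and $Y\in\cY_j$, it has a subset $I\subseteq Y\times[\lambda]$ whose vertices lie in distinct clusters and whose projection $S'$ to $[M]$ satisfies $w(S')>\theta_j$.

Fix $j$. Since $|I|\leq n$, there are at most $e^n(e\lambda q^{4k/4^j})^n$ candidates for $I$. Each is independent with probability at most $e^{-p\,w(S')}\leq e^{-p\theta_j}$. Now
\[
\frac{p\theta_j}2=4kn\log n\cdot(4^j)^{\beta/4-1}.
\]
This is at least $4kn4^{-j}\log q$. Because $4^j\leq4\log n$, it is also at least $n(\log n)^{\beta/4}$. Using one bound for each half of $p\theta_j$ and summing over $j$, we obtain
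\[
\PP[\alpha(G)\geq n\mid F]\leq(j^*+1)\exp\big(n(2+\log\lambda)-n(\log n)^{\beta/4}\big)=o(1),
\]
since $\log\lambda=O(\log\log n)$. Hence $\alpha(G)<n$ with probability $1-o(1)$.

\medskip\noindent\emph{Cliques.}
We now take expectations over all the randomness, including $F$. Consider cliques of $G$ that have $r\leq k$ vertices, meet the clusters $i_1<\dots<i_s$, and contain $t$ pairs from different clusters. These clusters form a clique of $H$, so $s\leq k-1$. As $\beta t\leq\beta\binom k2\leq1/2$, the product of the weights of the $t$ pairs is at most
\[
1+\sum_{a<b}\Big(\frac M{|i_a-i_b|}\Big)^{1/2}.
\]
The sum of this expression over all $i_1<\dots<i_s$ is $O(M^s)$. By Lemma~\ref{lem:cliques}, the expected number of cliques with parameters $(r,s,t)$ is therefore
\begin{equation}\label{eq:count}
O\big(M^sq^{-\binom s2}\lambda^rp^t\big).
\end{equation}
If $s=k-1$, then $(r,t)$ is either $\big(k-1,\binom{k-1}2\big)$ or $\big(k,\binom{k-1}2+k-2\big)$. Since $\lambda p^{k-2}\leq2$, in both cases \eqref{eq:count} is
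\[
O\big(R^{k-1}(p/q)^{\binom{k-1}2}\big)=O\big(R^{k-1}(\log n/n)^{\binom{k-1}2}\big).
\]
If $s\leq k-2$, then increasing $s$ by one multiplies $M^sq^{-\binom s2}$ by $Mq^{-s}=\Omega(n)$. As $\lambda$ and $1/p$ are polylogarithmic in $n$, these terms are negligible in comparison.

By Markov's inequality, with probability at least $1/2$ the number of cliques on at most $k$ vertices is at most twice its expectation. Some outcome therefore has both required properties.
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}. Together with Theorem~\ref{thm:lower}, it gives Theorem~\ref{thm:main}.

\section{Concluding Remarks}

For $k\geq3$, Theorem~\ref{thm:main} and \eqref{eq:ramsey} determine the order of $f(N,k,n)$ for every $N$ outside the window
\[
R_0/(\log n)^{o(1)}\leq N\leq(1+o(1))R_0 .
\]
Inside this window Theorem~\ref{thm:upper} still applies, but we do not determine $f$. Doing so would require knowing where $f$ becomes positive, and the order of $r(k,n)$ remains open for $k\geq4$. Our construction gives no new bound on $r(k,n)$. Deleting the edges inside the clusters does make $G$ free of $K_k$, but it also turns every independent set of $H$ into one that is $\lambda$ times larger.

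\begin{problem}
For $k\geq4$, is $r(k,n)=\Theta(R_0)$? As a weaker step, is $f(N,k,n)=o(g(N,k,n)/\log n)$ whenever $N=o(R_0)$?
\end{problem}

We also leave the leading constant open. When $N/R_0\to\infty$, our results place $f\log n/g$ between $1-o(1)$ and a large constant depending on $k$. The lower value is correct for $k=2$ by Tur\'an's theorem.

\begin{problem}
For fixed $k\geq3$, does $f(N,k,n)\log n/g(N,k,n)$ converge as $n\to\infty$ and $N/R_0\to\infty$? If so, what is the limit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{BM} T. Bohman and D. Mubayi, Independence number of graphs with a prescribed number of cliques, \emph{Electron. J. Combin.} 26 (2019); arXiv:1801.01091.

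\bibitem{Bradac} D. Brada\v c, Off-diagonal Ramsey numbers, arXiv:2605.28793 (2026).

\bibitem{Chen} K. Chen, A note on the logarithmic exponent of Ramsey number $r(4,t)$, arXiv:2610.15293 (2026).

\bibitem{Das} S. Das, H. Huang, J. Ma, H. Naves and B. Sudakov, A problem of Erd\H{o}s on the minimum number of $k$-cliques, \emph{J. Combin. Theory Ser. B} 103 (2013), 344--373.

\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts, On the average size of independent sets in triangle-free graphs, \emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.

\bibitem{Erdos} P. Erd\H{o}s, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.

\bibitem{HP} E. Hurley and F. Pirot, Colouring locally sparse graphs with the first moment method, preprint (2021).

\bibitem{Kim} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

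\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without $4$-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{LRZ} Y. Li, C. C. Rousseau and W. Zang, Asymptotic upper bounds for Ramsey functions, \emph{Graphs Combin.} 17 (2001), 123--128.

\bibitem{LinZhang} Q. Lin and Q. Zhang, The logarithmic exponent of the Ramsey number $r(4,t)$, arXiv:2610.17891 (2026).

\bibitem{MV} S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{Nikiforov} V. Nikiforov, On the minimum number of $k$-cliques in graphs with restricted independence number, \emph{Combin. Probab. Comput.} 10 (2001), 361--366.

\bibitem{OAI5} OpenAI, The sharp logarithmic exponent of $r(5,t)$, preprint (2026), \url{github.com/openai/math}.

\bibitem{OAI} OpenAI, Sharp logarithmic exponents for fixed off-diagonal Ramsey numbers, preprint (2026), \url{github.com/openai/math}.

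\bibitem{PV} O. Pikhurko and E. R. Vaughan, Minimum number of $k$-cliques in graphs with bounded independence number, \emph{Combin. Probab. Comput.} 22 (2013), 910--934.

\bibitem{Post} L. Post, Counting cliques in graphs with small independence number, arXiv:2608.02279 (2026).

\bibitem{Shearer} J. B. Shearer, A note on the independence number of triangle-free graphs, \emph{Discrete Math.} 46 (1983), 83--87.

\end{thebibliography}

\end{document}
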